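\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{A Counterexample to the Finite-Ring Conjecture\\ for Passive Linear Optical Encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Information can be written on an optical resource state of finite energy by attenuating it and shifting its phase. A uniform phase is known to be optimal, so the optimal ensemble is a mixture of rings, one for each attenuation value in use. The number of rings is known to be finite for thermal resources and, at zero temperature, for coherent ones. Tanggara et al.~\cite{Tanggara} conjectured that it is finite for every resource state. We disprove this conjecture. At zero temperature and any prescribed energy, we construct a mixture of coherent states, with all photon-number moments finite, for which the support of every optimal attenuation distribution contains an interval. We also show that, at every temperature, the conjecture fails for a generic resource state but holds for Gaussian ones.

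The main tool is a local inequality for Poisson mixtures: if the optimality conditions hold up to a small error, then they are nearly tight at every input. We apply it at infinitely many scales of light intensity. Each scale leaves the encoder so nearly indifferent among attenuation values that the next, much rarer, scale forces a finer support.
\end{abstract}

\section{Introduction}

This paper concerns a single bosonic mode on which information is written by passive linear optics. The sender holds a resource state $\rho$ with mean photon number $E=\Tr[\rho\hat n]<\infty$. She mixes it, on a beam splitter of transmissivity $\eta\in[0,1]$, with a thermal state $\gamma_N$ of mean photon number $N\ge0$, and then shifts the phase by $\theta$. Writing $\mathcal T_\eta$ for the first operation, the codewords are
\begin{equation}
\rme^{-i\theta\hat n}\rho_\eta\,\rme^{i\theta\hat n},\qquad \rho_\eta=\mathcal T_\eta(\rho).
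\end{equation}
The case $N=0$ corresponds to zero temperature. The same model describes the quantum reading of an optical memory with a fixed probe~\cite{Pirandola,Tanggara}.

The capacity is the largest Holevo information over distributions of $(\eta,\theta)$~\cite{Holevo,SW}. Making $\theta$ uniform and independent of $\eta$ never decreases this quantity~\cite[Prop.~1]{Tanggara}. The capacity is therefore
\begin{equation}\label{eq:capacity}
\chi^*=\max_F\chi(F),\qquad \chi(F)=H(P_F)-\int S(\rho_\eta)\,\rmd F(\eta),
\end{equation}
where $F$ ranges over probability measures on $[0,1]$, $P_\eta(y)=\langle y|\rho_\eta|y\rangle$ is the photon-number distribution of $\rho_\eta$, and $P_F=\int P_\eta\,\rmd F(\eta)$. We write $F^*$ for a maximizer. Each point of its support gives a ring of codewords in phase space.

The restriction $\eta\le1$ acts as a peak-power constraint, and in classical channels such constraints usually make the optimal input discrete. Smith~\cite{Smith} proved this for the scalar Gaussian channel, and Shamai~\cite{Shamai} for the Poisson channel. Shamai and Bar-David~\cite{SBD} showed that the optimal input of the quadrature Gaussian channel lies on finitely many circles. By contrast, under an average-power constraint the optimal ensemble for the lossy bosonic channel is Gaussian~\cite{GGLMSY}.

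Tanggara et al.~\cite{Tanggara} brought Smith's method to~\eqref{eq:capacity}. They derived optimality conditions and proved that $F^*$ has finite support in two cases: a coherent resource at zero temperature, and a thermal resource at any temperature. They also found finite supports numerically when the codewords are displaced thermal states. On this evidence they conjectured that \emph{$F^*$ has finite support for every resource state and every temperature}~\cite[Conjecture~1]{Tanggara}. We know of no later progress on this conjecture.

For the scalar Gaussian channel with amplitude constraint $A$, attention has moved from finiteness to the size of the support. Dytso et al.~\cite{DYPS} bounded it between orders $A$ and $A^2$. Wang, Barletta and Dytso~\cite{WBD} obtained a lower bound of order $A\sqrt{\log A}$ by showing that the optimal output is nearly uniform and that a sparse input cannot produce such an output. Firdaus, Barletta and Dytso~\cite{FBD} proved that the output is exponentially flat, which raises the bound to order $A^{4/3}$. The exact asymptotics are given by Li~\cite{Li}; see also the independent work cited there.

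Our proofs use two techniques from this literature. As in~\cite{WBD}, we bound the output through the optimality conditions and use its flatness to rule out a sparse support. As in~\cite{FBD}, we obtain flatness by testing these conditions against a weight and estimating a commutator. The version needed here is local, concerns the Poisson kernel, and must tolerate both an unknown smooth profile and an error in the optimality conditions.

\subsection{Outline and Contributions}

Section~\ref{sec:main} states two results that refute the conjecture and one that confirms it for Gaussian states. The proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:local} establishes the local inequality for Poisson mixtures. Section~\ref{sec:properties} gives the optimality conditions and constructs the counterexample, whose basic properties are verified in Appendix~\ref{app}. Sections~\ref{sec:proof1}--\ref{sec:proof3} prove the three theorems, and Section~\ref{sec:conclusion} lists open questions.

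The idea behind the counterexample is as follows. Suppose first that the resource is a bright coherent state. Then the optimal photon-number distribution is extremely flat, and an attenuation value outside the support is only slightly worse than one inside it. Now add a far brighter coherent component, with a probability that is tiny but still larger than this loss. The new component resolves the gaps in the support, and filling them becomes worthwhile. The main difficulty is to repeat this step infinitely often while all the components act on the same distribution $F^*$.

\subsection{Notation}

Logarithms are natural, $x^+=\max\{x,0\}$, and $\|Q\|_I=\sup_I|Q|$. The support $\supp(F)$ is the smallest closed set of full measure. Shannon entropy and relative entropy are denoted by $H$ and $\mathsf D$. We put $S(A)=-\Tr[A\log A]$, also when $\Tr A<1$. The largest entropy of a state with mean photon number $x$ is
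\begin{equation}
g(x)=(x+1)\log(x+1)-x\log x.
\end{equation}
Standard entropy inequalities can be found in~\cite{Wehrl}. The letter $y$ always denotes a nonnegative integer, and
\begin{equation}
W_x(y)=\rme^{-x}x^y/y!
\end{equation}
is the Poisson distribution with mean $x$. We write $\pi_x$ for the projector onto the coherent state with amplitude $\sqrt x$; its photon-number distribution is $W_x$. Positive constants $c,C$ may change from line to line.

\section{Main Results}\label{sec:main}

Our first theorem shows that the optimal rings can fill an annulus.

\begin{thm}\label{thm:interval}
Let $N=0$, $E>0$ and $0<\delta<1/2$. There is a mixture of coherent states $\rho$, with $\Tr[\rho\hat n]=E$ and $\Tr[\rho\hat n^k]<\infty$ for all $k$, such that every maximizer in~\eqref{eq:capacity} satisfies
\begin{equation}
[\delta,1-\delta]\subseteq\supp(F^*).
\end{equation}
\end{thm}

For the second theorem, let $\mathcal S$ be the space of finite-energy states with the complete metric
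\[
\|(\hat n+1)^{1/2}(\rho-\sigma)(\hat n+1)^{1/2}\|_1 .
\]
Put $q_k=\langle k|\rho|k\rangle$, and call a positive integer $n$ a \emph{peak} of $\rho$ if
\begin{equation}\label{eq:peak}
q_n>n^{-3/2}\qquad\text{and}\qquad q_{n-1}+\sum_{k>n}q_k<\rme^{-n}.
\end{equation}

\begin{thm}\label{thm:generic}
The states with infinitely many peaks form a dense $G_\delta$ subset of $\mathcal S$. For each such state and each $N\ge0$, every maximizer in~\eqref{eq:capacity} has infinite support.
\end{thm}

\begin{thm}\label{thm:gaussian}
Let $N\ge0$ and let $\rho\ne\gamma_N$ be a Gaussian state. Then every maximizer in~\eqref{eq:capacity} has finite support.
\end{thm}

We add some comments on these statements.
\begin{itemize}
\item Theorem~\ref{thm:generic} refutes the conjecture at every temperature. It also covers pure states, such as $c_0|0\rangle+\sqrt2\sum_{j\ge1}k_j^{-3/4}|k_j\rangle$, where $k_1=4$, $k_{j+1}=4^{k_j}$ and $c_0$ normalizes the vector.
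\item The states in Theorem~\ref{thm:generic} have infinite photon-number variance. Theorem~\ref{thm:interval} shows that the conjecture cannot be repaired by assuming finite moments, classical light or small energy, or by allowing a countable support.
\item Theorem~\ref{thm:gaussian} extends the two cases proved in~\cite{Tanggara} to squeezed states, displaced thermal states, and coherent states at positive temperature. When $\rho$ is a displacement of $\gamma_N$, it is the analogue of~\cite{SBD} for peak-limited coherent signals in thermal noise. The excluded case $\rho=\gamma_N$ is trivial, since all codewords then coincide.
\end{itemize}

\section{Proofs and Techniques}\label{sec:proofs}

We start with an inequality for Poisson mixtures that involves no quantum theory. We then construct the resource state of Theorem~\ref{thm:interval} and apply the inequality to each of its components. Theorems~\ref{thm:generic} and~\ref{thm:gaussian} are proved last and do not depend on this construction.

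\subsection{A Local Flatness Inequality for Poisson Mixtures}\label{sec:local}

We will use Markov's inequality~\cite[Ch.~5]{BE} several times.

\begin{lem}\label{lem:markov}
Let $Q$ be a real polynomial of degree at most $k\ge1$, and let $I$ be a compact interval of length $\ell$. Then $\|Q^{(i)}\|_I\le(2k^2/\ell)^i\|Q\|_I$ for all $i\ge1$. In particular, $|Q|\ge\frac12\|Q\|_I$ on a subinterval of length $\ell/(4k^2)$.
\end{lem}

For a large real number $m$, set
\begin{equation}
R=m^{3/4},\qquad d=\lfloor m^{1/20}\rfloor,\qquad J_t=[m-tR,\,m+tR].
\end{equation}
In the next theorem, $v$ plays the role of the slack in the optimality conditions. It is essential that the conclusion is linear in $\varepsilon$.

\begin{thm}\label{thm:local}
The following holds for all $m$ larger than an absolute constant. Let $h$ be a real polynomial of degree at most $d$ with $\|h\|_{J_3}\le1$, and let $\mu$ be a positive measure on $[0,\infty)$ of total mass at most $\rme^d$. Define
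\begin{equation}
\Pi(y)=\int W_x(y)\,\rmd\mu(x),\qquad v(x)=\sum_yW_x(y)\log\Pi(y)-h(x).
\end{equation}
Suppose that, for some $\varepsilon\in[\rme^{-d/10},1]$,
\begin{equation}\label{eq:approxKKT}
v\ge-\varepsilon\ \text{ on }J_3\qquad\text{and}\qquad\int_{J_3}v^+\,\rmd\mu\le\varepsilon.
\end{equation}
Then
\begin{equation}
\int_{m-1}^{m+1}|v(x)|\,\rmd x\le m\varepsilon.
\end{equation}
\end{thm}

\begin{proof}
All constants in this proof are absolute, and $o(1)$ refers to $m\to\infty$. Let $Y_x$ be a Poisson variable with mean $x$, and let $X_x$ be a gamma variable with shape $x+1$ and scale $1$. Thus $X_y$ has density $x\mapsto W_x(y)$.

For $x\in J_3$, let $Z$ be either $Y_x-x$ or $X_x-x$. The moment generating functions give $\bbE[\rme^{t|Z|}]\le3\rme^{mt^2}$ for $0\le t\le1/4$. Put $\lambda=d^4/R=o(m^{-1/2})$. Taking $t=m^{-1/2}$ and $t=m^{-1/4}/2$, respectively, we get
\begin{equation}\label{eq:tails}
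\bbE\big[\rme^{\lambda|Z|}\big]=1+o(1),\qquad \bbE\big[\rme^{\lambda|Z|}\mathbf 1_{\{|Z|\ge R\}}\big]\le\rme^{-\sqrt m/5}.
\end{equation}
By Stirling's formula, we also have
\begin{equation}\label{eq:stirling}
W_x(y)\le m^{-1/2}\rme^{-(x-y)^2/(3m)},\qquad W_y(y)\ge\tfrac13m^{-1/2},\qquad x,y\in J_3.
\end{equation}

\emph{Step 1: a smooth comparison measure.}
Equip the polynomials of degree at most $d^2$ with the norm $\|\cdot\|_{J_3}$. By Lemma~\ref{lem:markov} and Taylor's formula, each such polynomial satisfies
\begin{equation}\label{eq:growth}
|Q(x+t)-Q(x)|\le(\rme^{\lambda|t|}-1)\|Q\|_{J_3},\qquad x\in J_3,\ t\in\bbR.
\end{equation}
The linear maps $\mathcal AQ(x)=\bbE[Q(Y_x)]$ and $\mathcal BQ(x)=\bbE[Q(X_x)]$ preserve degrees. By~\eqref{eq:tails} and~\eqref{eq:growth}, both are within $o(1)$ of the identity in operator norm. Define
\begin{equation}
\kappa=\mathcal A^{-1}h,\qquad f=\mathcal B^{-1}\Big(\sum_{i=0}^d\kappa^i/i!\Big).
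\end{equation}
On $J_3$ we then have $|\kappa|\le2$, $\mathcal Bf=\rme^\kappa+O(\rme^{-d})$ and $1/8\le f\le8$. Let $\nu$ be the restriction of the signed measure $\mu-f\,\rmd x$ to $J_3$, and put
\begin{equation}
w(y)=\int W_x(y)\,\rmd\nu(x),\qquad \Pi_0=\Pi-w.
\end{equation}
For $y\in J_2$,
\[
\Pi_0(y)-\mathcal Bf(y)=\int_{[0,\infty)\setminus J_3}W_x(y)\,\big(\rmd\mu(x)-f(x)\,\rmd x\big).
\]
The part involving $f$ is $O(\rme^{-\sqrt m/5})$ by~\eqref{eq:tails} and~\eqref{eq:growth}. The part involving $\mu$ is at most $\rme^{d-\sqrt m/5}$, because $x\mapsto W_x(y)$ is unimodal with mode $y$ and~\eqref{eq:tails} bounds it at the endpoints of $J_3$. Hence
\begin{equation}\label{eq:Pi0}
\log\Pi_0(y)=\kappa(y)+O(\rme^{-d}),\qquad y\in J_2.
\end{equation}

Since $\log\Pi\le d$ everywhere and $v+h\ge-2$ on $J_3$,
\begin{equation}\label{eq:abslog}
\sum_yW_x(y)|\log\Pi(y)|\le2d+2,\qquad x\in J_3.
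\end{equation}
Put $u=\log(\Pi/\Pi_0)$ on the integers of $J_2$. We claim that
\begin{equation}\label{eq:vu}
\sum_{y\in J_2}|u(y)|\le m^2,\qquad v(x)=\sum_{y\in J_2}W_x(y)u(y)+O(\rme^{-d})\quad\text{for }x\in J_1.
\end{equation}
The first bound follows from~\eqref{eq:abslog} at $x=y$, together with~\eqref{eq:stirling} and~\eqref{eq:Pi0}. For the second, write $v(x)=\sum_yW_x(y)(\log\Pi(y)-\kappa(y))$ and use~\eqref{eq:Pi0} for $y\in J_2$. The terms with $\kappa(y)$ and $y\notin J_2$ are controlled by~\eqref{eq:tails} and~\eqref{eq:growth}. If $y\notin J_2$ and $x'$ is the endpoint of $J_2$ nearest to $y$, then
\[
W_x(y)/W_{x'}(y)\le\rme^{x'-x}(x/x')^{x'}\le\rme^{-\sqrt m/5}.
\]
The remaining terms are therefore controlled by~\eqref{eq:abslog} at the two endpoints of $J_2$.

\emph{Step 2: a priori bounds.}
As in~\cite[Prop.~1]{WBD}, the optimality conditions bound the mixture from above. Let $I\subseteq J_3$ be an interval of length at most $\sqrt m$ with $\mu(I)>0$. Restricting the integral that defines $\Pi$ to $I$ and applying Jensen's inequality gives, for $x\in I$,
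\[
v(x)\ge\log\mu(I)-H(W_x)-\sup_{x'\in I}\mathsf D(W_x\|W_{x'})-1\ge\log\frac{\mu(I)}{\sqrt m}-C.
\]
Here we used $H(W_x)\le\frac12\log(2\pi\rme(x+\frac1{12}))$ and $\mathsf D(W_x\|W_{x'})\le(x-x')^2/x'$. Since $\int_Iv^+\rmd\mu\le1$, it follows that $\mu(I)\le C\sqrt m$, and so $|\nu|(I)\le C\sqrt m$. Combining this with~\eqref{eq:stirling} and $|t|^k\rme^{-t^2/(6m)}\le(3km)^{k/2}$, we obtain
\begin{equation}\label{eq:moments}
\int|x-y|^kW_x(y)\,\rmd|\nu|(x)\le C(3km)^{k/2},\qquad y\in J_2,\ k\ge0,
\end{equation}
with the convention $0^0=1$. In particular, $|w|\le C$ and $\Pi\le C$ on $J_2$. The quantities $u$ and $w$ have the same sign, and
\begin{equation}\label{eq:uw}
w^2\le Cuw,\qquad |u|\le C(|w|+uw)\qquad\text{on }J_2.
\end{equation}
The first inequality follows from the mean value theorem. For the second, treat the cases $w\ge-\Pi_0/2$ and $w<-\Pi_0/2$ separately.

\emph{Step 3: a commutator bound.}
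Let $L=\lfloor\sqrt m\rfloor$ and define
\begin{equation}
\phi(x)=\Big(1-\frac{(x-m)^2}{R^2}\Big)^d\mathbf 1_{J_1}(x),\qquad b(y)=\Big(\frac1L\sum_{l=0}^Lw(y+l)^2\Big)^{1/2}.
\end{equation}
We show that, with $\vartheta=Cd^4m^{-1/4}=o(1)$,
\begin{equation}\label{eq:commutator}
\Big|\int\phi(x)W_x(y)\,\rmd\nu(x)-\phi(y)w(y)\Big|\le\vartheta\,\phi(y)b(y)+2\rme^{-d},\qquad y\in J_{1/2}.
\end{equation}
Fix $y\in J_{1/2}$ and put $\omega_k=\int(x/y-1)^kW_x(y)\,\rmd\nu(x)$. For integers $0\le l\le L$, the binomial theorem gives
\begin{equation}
\sum_{k\ge0}\binom lk\omega_k=\int(x/y)^lW_x(y)\,\rmd\nu(x)=\frac{(y+l)!}{y!\,y^l}\,w(y+l).
\end{equation}
The factor in front of $w(y+l)$ lies in $[1,\rme]$. By~\eqref{eq:moments}, the $k$th term on the left is at most $C(5/\sqrt k)^k$ in absolute value for $k\ge1$. Hence the polynomial $Q(l)=\sum_{k\le2d}\binom lk\omega_k$ satisfies
\[
|Q(l)|\le\rme\,|w(y+l)|+\rme^{-d},\qquad l=0,\dots,L.
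\]
By Lemma~\ref{lem:markov}, $|Q|\ge\frac12\|Q\|_{[0,L]}$ at no fewer than $L/(32d^2)$ of these integers. Summing squares gives $\|Q\|_{[0,L]}\le Cd\,(b(y)+\rme^{-d})$. Since $\omega_k$ is the $k$th forward difference of $Q$ at $0$, a second use of Lemma~\ref{lem:markov} yields
\begin{equation}\label{eq:omega}
|\omega_k|\le Cd\,(8d^2/L)^k\,(b(y)+\rme^{-d}),\qquad k\le2d.
\end{equation}

Removing the indicator from $\phi$ changes the integral in~\eqref{eq:commutator} by at most $\rme^{-d}$. Indeed, the polynomial is bounded by $8^d$ on $J_3$, and~\eqref{eq:stirling} applies with $|x-y|\ge R/2$. This polynomial has $2d$ real roots, all at distance at least $R/2$ from $y$. It therefore equals $\phi(y)\sum_{k\le2d}c_k(x-y)^k$, with $c_0=1$ and $|c_k|\le(4d/R)^k$. The left side of~\eqref{eq:commutator} is thus at most
\[
\phi(y)\sum_{k=1}^{2d}(4dy/R)^k|\omega_k|+\rme^{-d}.
\]
As $32d^3y/(RL)\le Cd^3m^{-1/4}$, the bound~\eqref{eq:omega} proves~\eqref{eq:commutator}.

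For $y\in J_2\setminus J_{1/2}$, the integral in~\eqref{eq:commutator} is $O(\rme^{-d/5})$. To see this, use $\phi\le\rme^{-d/5}$ and~\eqref{eq:moments} outside $J_{9/20}$, and~\eqref{eq:stirling} inside it.

\emph{Step 4: testing against the weight.}
Let $\mathcal E=\sum_{y\in J_{1/2}}\phi uw\ge0$. From~\eqref{eq:vu} and Step~3,
\begin{equation}\label{eq:energy}
\int\phi v\,\rmd\nu\ge\mathcal E-\vartheta\sum_{y\in J_{1/2}}\phi|u|b-Cm^2\rme^{-d/5}.
\end{equation}
For $y\in J_{1/2}$ and $0\le l\le L$ we have $\phi(y)\le2\phi(y+l)$. Together with~\eqref{eq:uw}, this gives
\[
\sum_{y\in J_{1/2}}\phi b^2\le4\sum_{y\in J_1}\phi w^2\le C\mathcal E+Cm\rme^{-d/5}.
\]
Since $b\le C$, inequality~\eqref{eq:uw} also gives $|u|b\le C(uw+b^2)$. The middle term of~\eqref{eq:energy} is therefore absorbed by the other two, and
\[
\int\phi v\,\rmd\nu\ge\tfrac12\mathcal E-Cm^2\rme^{-d/5}\ge-\varepsilon.
\]
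By~\eqref{eq:approxKKT}, it follows that
\[
\int\phi vf\,\rmd x=\int\phi v\,\rmd\mu-\int\phi v\,\rmd\nu\le2\varepsilon.
\]
Finally, $|v|\le v+2\varepsilon$ on $J_1$, so $\int\phi|v|f\,\rmd x\le(2+32R)\varepsilon$. As $\phi f\ge1/16$ on $[m-1,m+1]$ and $R=o(m)$, the theorem follows.
\end{proof}

\subsection{Some Properties of Optimal Encodings}\label{sec:properties}

Given a maximizer $F^*$ in~\eqref{eq:capacity}, put $P^*=P_{F^*}$ and define the cross entropy and the slack by
\begin{equation}
\Lambda(\eta)=-\sum_yP_\eta(y)\log P^*(y),\qquad s(\eta)=\chi^*+S(\rho_\eta)-\Lambda(\eta).
\end{equation}
The following optimality conditions are standard; see~\cite[Prop.~2]{Tanggara}. We include the short proof to make clear that no continuity of $\Lambda$ is needed.

\begin{lem}\label{lem:KKT}
For every finite-energy state and every $N\ge0$, a maximizer exists. For each maximizer, $s\ge0$ on $[0,1]$ and $s=0$ holds $F^*$-almost everywhere.
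\end{lem}

\begin{proof}
The map $\eta\mapsto\rho_\eta$ is continuous in trace norm, and entropy is bounded and continuous on states of bounded energy~\cite{Winter}. Hence $\chi$ is weakly continuous and attains its maximum. For $F_t=(1-t)F^*+t\delta_\eta$ with $0<t<1$, nonnegativity of $\mathsf D(P^*\|P_{F_t})$ gives
\[
\chi^*\ge\chi(F_t)\ge(1-t)\chi^*+t\Big(-\sum_yP_\eta(y)\log P_{F_t}(y)-S(\rho_\eta)\Big).
\]
The bracket is thus at most $\chi^*$, and Fatou's lemma as $t\to0$ gives $s(\eta)\ge0$. The last claim follows from $\int s\,\rmd F^*=0$.
\end{proof}

We now construct the state of Theorem~\ref{thm:interval}. Fix $E$ and $\delta$, let $N=0$, and put $\beta=1/200$. Let $n_0=0$, let $n_1$ be large, and for $j\ge1$ define
\begin{equation}\label{eq:parameters}
n_{j+1}=\exp\big(n_j^{3\beta}\big),\qquad p_{j+1}=\exp\big(-\log^2n_{j+1}\big)=\exp\big(-n_j^{6\beta}\big).
\end{equation}
Choose $p_1$ so that $\sum_jp_jn_j=E$, and then $p_0$ so that $\sum_jp_j=1$. The resource state and its attenuated versions are
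\begin{equation}\label{eq:state}
\rho=\sum_{j\ge0}p_j\pi_{n_j},\qquad \rho_\eta=\sum_{j\ge0}p_j\pi_{\eta n_j}.
\end{equation}
Every estimate concerning this state is asserted for $n_1$ sufficiently large in terms of $E$ and $\delta$, uniformly in $j$. In particular, $p_1=(1+o(1))E/n_1$ as $n_1\to\infty$, all the weights are positive, and
\begin{equation}\label{eq:weights}
\log(1/p_j)\le\log^2n_j,\qquad \sum_{i\ge j}p_i\log^2n_i\le2p_j\log^2n_j,\qquad j\ge1.
\end{equation}
All photon-number moments of $\rho$ are finite, because $\sum_jp_jn_j^k<\infty$ for every $k$.

Fix any maximizer $F^*$ for this state. Then $\Lambda=\sum_jp_j\Lambda_j$, where
\begin{equation}
\Lambda_j(\eta)=-\sum_yW_{\eta n_j}(y)\log P^*(y)\ge0.
\end{equation}
Let $S_j(\eta)=S\big(\sum_{i\le j}p_i\pi_{\eta n_i}\big)$. We define the truncated slack $s_j$ and the profile $\psi_j$ by
\begin{equation}\label{eq:truncated}
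s_j=\chi^*+S_j-\sum_{i\le j}p_i\Lambda_i,\qquad \psi_j=\frac1{p_j}\Big(\chi^*+S_j-\sum_{i<j}p_i\Lambda_i\Big).
\end{equation}
Thus $s_j=p_j(\psi_j-\Lambda_j)$. For $j\ge1$, put
\begin{equation}
t_j=p_j\log^3n_j,\qquad r_j=(\log n_j)^{-1/(3\beta)}.
\end{equation}

\begin{prop}\label{prop:properties}
The state~\eqref{eq:state} has the following properties.
\begin{itemize}
\item[(P$_1$)] For $j\ge0$ and $\eta\in[0,1]$, we have $|S(\rho_\eta)-S_j(\eta)|\le t_{j+1}$.
\item[(P$_2$)] For $j\ge0$, we have $s_j\ge-t_{j+1}$ on $[0,1]$ and $\int s_j^+\,\rmd F^*\le2t_{j+1}$.
\item[(P$_3$)] For $j\ge1$ and $\eta_0\in[\delta/2,1-\delta/2]$, the function $\psi_j$ extends holomorphically to the disc $|z-\eta_0|\le r_j$, and $|\psi_j|\le n_j/p_j$ there.
\end{itemize}
\end{prop}

The proof is given in Appendix~\ref{app}.

\subsection{Proof of Theorem~\ref{thm:interval}}\label{sec:proof1}

Let $\delta_j=(1-2^{-j})\delta$ and $I_j=[\delta_j,1-\delta_j]$. These intervals decrease to $[\delta,1-\delta]$. We prove by induction that
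\begin{equation}\label{eq:induction}
\int_{I_j}|s_{j-1}(\eta)|\,\rmd\eta\le p_jn_j^\beta,\qquad j\ge1.
\end{equation}
Since $n_0=0$, the function $s_0$ is constant. Property (P$_2$) then gives $|s_0|\le2t_1$, which proves the case $j=1$.

Assume~\eqref{eq:induction} for some $j$. Write $n=n_j$ and $r=r_j$, and fix $\eta_0\in I_{j+1}$. The interval $I=[\eta_0-r/2,\eta_0+r/2]$ is contained in $I_j$.

\emph{Step 1: the profile varies slowly.}
We have $p_j\psi_j=s_{j-1}+S_j-S_{j-1}$, so (P$_1$) and~\eqref{eq:induction} give $\int_I|\psi_j|\,\rmd\eta\le2n^\beta$. Let $Q_k$ be the Taylor polynomial of $\psi_j$ at $\eta_0$ of degree $k$. By (P$_3$) and Cauchy's estimates,
\begin{equation}\label{eq:taylor}
\|\psi_j-Q_k\|_I\le2^{-k}n/p_j\le2^{-k}n\,\rme^{\log^2n}.
\end{equation}
For $k=\lceil\log^3n\rceil$, this error is at most $1/n$. Lemma~\ref{lem:markov} then gives
\[
\|Q_k\|_I\le24k^2n^\beta/r,\qquad \|Q_k'\|_I\le48k^4n^\beta/r^2.
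\]
Both $k$ and $1/r$ are bounded by fixed powers of $\log n$. Consequently,
\begin{equation}\label{eq:profile}
|\psi_j(\eta_0)|\le n^{2\beta},\qquad |\psi_j(\eta)-\psi_j(\eta_0)|\le\tfrac12\quad\text{for }|\eta-\eta_0|\le3n^{-1/4}.
\end{equation}

\emph{Step 2: the slack is small.}
Let $F_i$ be the distribution of $\eta n_i$ when $\eta\sim F^*$. We apply Theorem~\ref{thm:local} with
\begin{equation}
m=\eta_0n,\quad \mu=\rme^{\psi_j(\eta_0)}\sum_{i\ge0}p_iF_i,\quad h(x)=\psi_j(\eta_0)-Q_d(x/n),\quad \varepsilon=p_{j+1}\exp\big(2n^{2\beta}\big).
\end{equation}
Here $d$ is of order $n^{1/20}$, and $6\beta<1/20$. Hence $\rme^{-d/10}\le p_{j+1}\le\varepsilon\le1$, and by~\eqref{eq:profile} the mass of $\mu$ is at most $\rme^d$. For $x\in J_3$ we have $|x/n-\eta_0|\le3n^{-1/4}$, so~\eqref{eq:taylor} and~\eqref{eq:profile} give $\|h\|_{J_3}\le1$.

Since $\Pi=\rme^{\psi_j(\eta_0)}P^*$, we have $v(x)=Q_d(x/n)-\Lambda_j(x/n)$. By~\eqref{eq:taylor},
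\begin{equation}\label{eq:vs}
\big|v(x)-s_j(x/n)/p_j\big|\le\rme^{-d/2}\le p_{j+1},\qquad x\in J_3.
\end{equation}
Note that $t_{j+1}=p_{j+1}n^{9\beta}$. Property (P$_2$) therefore gives
\[
v\ge-t_{j+1}/p_j-p_{j+1}\ge-\varepsilon\qquad\text{on }J_3.
\]

To verify the second condition in~\eqref{eq:approxKKT}, we split $\mu$ into its components. Those with $i<j$ give no mass to $J_3$. For $i=j$ we use~\eqref{eq:vs} and (P$_2$). For $i>j$ we use $\sum_{i>j}p_i\le2p_{j+1}$ and the bound $v\le n^{2\beta}+1$ on $J_3$. This gives
\[
\int_{J_3}v^+\,\rmd\mu\le\exp\big(n^{2\beta}\big)\Big(2t_{j+1}+p_{j+1}+2p_{j+1}(n^{2\beta}+1)\Big)\le\varepsilon.
\]

Theorem~\ref{thm:local} and~\eqref{eq:vs} now yield $\int_{|\eta-\eta_0|\le1/n}|s_j|\,\rmd\eta\le2\varepsilon$. We can cover $I_{j+1}$ by at most $n$ such intervals, so
\[
\int_{I_{j+1}}|s_j|\,\rmd\eta\le2n\,p_{j+1}\exp\big(2n^{2\beta}\big)\le p_{j+1}\exp\big(\beta n^{3\beta}\big)=p_{j+1}n_{j+1}^\beta.
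\]
This completes the induction.

\emph{Step 3: the support has no gaps.}
Let $\eta_0\in[\delta,1-\delta]$. The bound~\eqref{eq:profile} now holds for every $j$. Together with (P$_2$), it gives
\begin{equation}\label{eq:upper}
\Lambda_j(\eta_0)=\psi_j(\eta_0)-s_j(\eta_0)/p_j\le n_j^{2\beta}+1.
\end{equation}
Suppose that $\eta_0\notin\supp(F^*)$. Choose $0<\zeta<\delta/2$ such that $\eta_0$ is at distance at least $2\zeta$ from the support, and consider the integers $y$ with $|y-\eta_0n_j|\le\zeta n_j$. For large $j$, they carry at least half of the mass of $W_{\eta_0n_j}$.

For each such $y$, Poisson tail bounds show that the components $i\le j$ contribute at most $\rme^{-cn_j}$ to $P^*(y)$, with $c>0$ independent of $j$. The other components contribute at most $2p_{j+1}$. Hence, for large $j$,
\[
\Lambda_j(\eta_0)\ge\tfrac12\log\frac1{3p_{j+1}}\ge\tfrac13n_j^{6\beta}.
\]
This contradicts~\eqref{eq:upper}. Therefore $[\delta,1-\delta]\subseteq\supp(F^*)$. \qed

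\subsection{Proof of Theorem~\ref{thm:generic}}\label{sec:proof2}

For each $k$, the states that have a peak $n\ge k$ form an open subset of $\mathcal S$. This subset is also dense. Indeed, states $\sigma$ supported on finitely many photon numbers are dense. For such $\sigma$, the state $(1-2n^{-3/2})\sigma+2n^{-3/2}\proj n$ has a peak at $n$ when $n$ is large, and it tends to $\sigma$ in $\mathcal S$. The first assertion now follows from Baire's theorem.

Let $\rho$ have infinitely many peaks, and suppose that some maximizer $F^*$ has finite support. Since $\rho\ne\gamma_N$, we have $\chi^*>0$, so the largest atom $\eta_{\max}$ is positive. The channels $\mathcal T_\eta$ commute with phase shifts and satisfy $\mathcal T_\eta\mathcal T_{\eta'}=\mathcal T_{\eta\eta'}$. By data processing, dividing every atom by $\eta_{\max}$ gives another maximizer. We may thus assume that $F^*(\{1\})>0$, and then $s(1)=0$. We will show that $s(1-1/n)<0$ for large peaks $n$, contrary to Lemma~\ref{lem:KKT}. Constants below may depend on $\rho$, $N$ and $F^*$.

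The channel $\mathcal T_\eta$ is a pure-loss channel of transmissivity $\tau=\eta/G$ followed by a quantum-limited amplifier of gain $G=1+(1-\eta)N$~\cite{GP}. The first stage keeps each photon with probability $\tau$. The second turns $l$ photons into a number with generating function $z^l(G-(G-1)z)^{-l-1}$. Therefore $P_\eta(y)=\sum_kq_kK_\eta(k,y)$, where
\begin{equation}\label{eq:kernel}
\sum_yK_\eta(k,y)z^y=\frac1D\Big(1+\frac{\eta(z-1)}D\Big)^k,\qquad D=G-(G-1)z.
\end{equation}
For fixed $\eta<1$ and $z>1$ close to $1$, the bracket in~\eqref{eq:kernel} lies in $[1,z)$. Hence $K_\eta(k,n-1)\le C\rme^{-cn}$ for all $k\le n$. There are only finitely many atoms, so~\eqref{eq:peak} gives $P^*(n-1)\le C\rme^{-cn}$ at each peak $n$. Writing $\ell(y)=-\log P^*(y)$, we have, for large peaks $n$ and all $k$,
\begin{equation}\label{eq:ell}
\ell(n-1)\ge cn,\qquad 0\le\ell(k)\le C+\log(1/q_k).
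\end{equation}
The second bound comes from the atom at $1$.

Now take $\eta=1-1/n$. Then $1-\tau=(N+1)/(n+N)$ and $G=1+N/n$, so
\[
K_\eta(k,k)\ge\tau^kG^{-k-1}\ge1-\frac{C(k+1)}n,\qquad K_\eta(n,n-1)\ge n(1-\tau)\tau^{n-1}G^{-n}\ge c.
\]
Keeping only these transitions in $\Lambda(\eta)$, we obtain
\begin{equation}
\Lambda(\eta)-\Lambda(1)\ge cq_n\ell(n-1)-C\sum_kq_k\ell(k)\min\Big\{1,\frac{k+1}n\Big\}.
\end{equation}
The first term is at least $cn^{-1/2}$. To bound the sum, use~\eqref{eq:ell} and the inequality $q\log(1/q)\le q\log(1/t)+t$ with $t=n^{-2}\rme^{-k/n}$. Since $\sum_kkq_k=E$, the sum is $O(n^{-1}\log n)$.

Each of the two stages is an isometry into its output and one environment mode. These environment modes have mean photon numbers $(1-\tau)E$ and $(G-1)(\tau E+1)$, both of which are $O(1/n)$. Applying the Araki--Lieb inequality to each stage gives
\[
S(\rho_\eta)-S(\rho)\le2g(C/n)=O(n^{-1}\log n).
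\]
Hence $s(\eta)=s(\eta)-s(1)\le-cn^{-1/2}+O(n^{-1}\log n)$, which is negative for large peaks. \qed

\subsection{Proof of Theorem~\ref{thm:gaussian}}\label{sec:proof3}

We use the analytic continuation method of~\cite{Smith,Tanggara}. Whenever the covariance depends on $\eta$, we continue in $\eta$, outside $[0,1]$ if necessary, until it becomes the covariance of a pure state. At that point the entropy is singular, whereas $\Lambda$ is not.

After a phase rotation, the covariance matrix of $\rho$ is $\operatorname{diag}(\frac12+v_1,\frac12+v_2)$, where the vacuum has $v_1=v_2=0$. Let $\alpha_1+i\alpha_2$ be the mean amplitude of $\rho$, and put
\[
a_k(\eta)=\eta v_k+(1-\eta)N,\qquad \Delta(\eta)=\big(\tfrac12+a_1(\eta)\big)\big(\tfrac12+a_2(\eta)\big).
\]
The standard formulas for one-mode Gaussian states~\cite{Weedbrook,DMM} give
\begin{align}
S(\rho_\eta)&=g\big(\sqrt{\Delta(\eta)}-\tfrac12\big),\\
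\sum_yP_\eta(y)z^y&=\prod_{k=1}^2\frac1{\sqrt{1+a_k(\eta)(1-z)}}\exp\Big(-\frac{\eta\alpha_k^2(1-z)}{1+a_k(\eta)(1-z)}\Big).\label{eq:gf}
\end{align}
Let $U\supset[0,1]$ be the open interval on which $a_1,a_2>-1/2$. The function $\sqrt\Delta$ is concave on $U$ and at least $1/2$ on $[0,1]$. It is constant only if $v_1=v_2=N$. Thus $\rho_\eta$ is mixed for all $0<\eta<1$, unless $N=0$ and $\rho$ is coherent.

Suppose that a maximizer $F^*$ has infinite support. A mixed one-mode Gaussian state has the form $\rme^{-B}$, where $B$ is a polynomial of degree two in the quadratures. By Jensen's inequality,
\[
\langle y|\rme^{-B}|y\rangle\ge\rme^{-\langle y|B|y\rangle}\ge\rme^{-C(y+1)}.
\]
A coherent state other than the vacuum has Poisson statistics. In both cases, for each $\eta\in(0,1)$ there is a constant $C_\eta$ with $P_\eta(y)\ge\rme^{-C_\eta(y+1)^2}$ for all $y$. Since $F^*$ gives positive mass to $(0,1)$, it follows that
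\begin{equation}\label{eq:polynomial}
0\le-\log P^*(y)\le C(y+1)^2.
\end{equation}

For $\eta\in U$ and $|z|\le1$, the numbers $1+a_k(\eta)(1-z)$ have positive real part. The right side of~\eqref{eq:gf} is therefore jointly holomorphic near $U\times\{|z|\le1\}$. By Cauchy's estimates, its coefficients $P_\eta(y)$ decay exponentially in $y$, locally uniformly in a complex neighborhood of $U$. With~\eqref{eq:polynomial}, this shows that the series for $\Lambda$ defines a real-analytic function on $U$.

In particular, $s$ is continuous on $[0,1]$ and vanishes on $\supp(F^*)$. Hence
\begin{equation}\label{eq:identity}
\Lambda(\eta)-\chi^*=g\big(\sqrt{\Delta(\eta)}-\tfrac12\big)
\end{equation}
along a sequence of distinct points of $(0,1)$ that converges to some $\eta_*\in[0,1]$.

\emph{Case 1: $\Delta$ is not constant.}
Let $U'$ be the component of $\{\eta\in U:\Delta(\eta)>1/4\}$ that contains $(0,1)$. The interval $U$ has a finite endpoint, at which $\Delta=0$. So $U'$ has at least one endpoint in $U$. As $\eta$ tends within $U'$ to any such endpoint $\eta_1$, the right side of~\eqref{eq:identity} is asymptotic to
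\[
c\,|\eta-\eta_1|^k\log\frac1{|\eta-\eta_1|}
\]
for some $c>0$ and some integer $k\ge1$. A function that is analytic at $\eta_1$ cannot have this behavior along any sequence tending to $\eta_1$. It follows first that $\eta_*\in U'$. The identity theorem then extends~\eqref{eq:identity} to all of $U'$, which gives a contradiction at $\eta_1$.

\emph{Case 2: $\Delta$ is constant.}
Now $v_1=v_2=N$, $U=\bbR$ and $(\alpha_1,\alpha_2)\ne0$. By~\eqref{eq:identity} and the identity theorem, $\Lambda$ is constant on $\bbR$. For every $\eta\ge0$, the coefficients $P_\eta$ form the photon-number distribution of a displaced thermal state. By~\eqref{eq:gf}, this distribution escapes to infinity as $\eta\to\infty$. Since $-\log P^*(y)$ is nonnegative and tends to infinity, $\Lambda(\eta)\to\infty$. This is again a contradiction. \qed

\section{Conclusion}\label{sec:conclusion}

The finite-ring conjecture of~\cite{Tanggara} holds for every nontrivial Gaussian resource, but it is false in general at every temperature. At zero temperature, the optimal support can contain an interval even when the resource is classical light with finite moments of all orders.

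Theorem~\ref{thm:interval} concerns only the support, and we do not know whether the optimal distribution has an absolutely continuous part. We also do not know whether a finite exponential moment of the photon number restores finiteness, or whether Theorem~\ref{thm:interval} extends to positive temperature. For Gaussian resources, the growth of the number of rings with the energy remains to be determined.

Theorem~\ref{thm:local} uses the optimality conditions on one window only, and it allows an unknown smooth profile. It may therefore be useful in other capacity problems in which a single input is observed at several resolutions.

\appendix
\section{Proof of Proposition~\ref{prop:properties}}\label{app}

\begin{proof}
For (P$_1$), write $\rho_\eta=A+B$, where $A$ contains the components $i\le j$. Then $q=\Tr B$ lies in $[p_{j+1},2p_{j+1}]$. The two standard bounds on the entropy of a mixture read
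\[
S(A)+S(B)-H(q,1-q)\le S(A+B)\le S(A)+S(B).
\]
Since $B$ is a mixture of pure states, $0\le S(B)\le\sum_{i>j}p_i\log(1/p_i)$. By~\eqref{eq:weights}, both $S(B)$ and $H(q,1-q)$ are at most $Cp_{j+1}\log^2n_{j+1}\le t_{j+1}$. This proves (P$_1$).

For (P$_2$), we start from the identity
\begin{equation}\label{eq:sj}
s_j(\eta)=s(\eta)+\sum_{i>j}p_i\Lambda_i(\eta)+S_j(\eta)-S(\rho_\eta).
\end{equation}
The lower bound on $s_j$ follows from Lemma~\ref{lem:KKT}, (P$_1$) and $\Lambda_i\ge0$. Next, the distribution $V_i=\int W_{\eta n_i}\,\rmd F^*(\eta)$ has mean at most $n_i$, and $P^*\ge p_iV_i$. Hence, for $i\ge1$,
\[
\int\Lambda_i\,\rmd F^*\le\log(1/p_i)+H(V_i)\le\log^2n_i+g(n_i)\le2\log^2n_i.
\]
By~\eqref{eq:weights}, the sum in~\eqref{eq:sj} has $F^*$-integral at most $t_{j+1}$. Since $s=0$ holds $F^*$-almost everywhere, (P$_1$) gives $\int s_j^+\,\rmd F^*\le2t_{j+1}$.

For (P$_3$), note that the disc lies in $\{|z|<1,\ \operatorname{Re}z>\delta/4\}$. We treat the terms of $p_j\psi_j$ in~\eqref{eq:truncated} separately. Lemma~\ref{lem:KKT} gives $\Lambda\le2g(E)$ on $[0,1]$. So $\rme^{zn_i}\Lambda_i(z)$ is a power series with nonnegative coefficients that converges at $z=1$, and $\Lambda_i$ is holomorphic for $|z|<1$. For $i<j$ we have $n_ir_j\le1$. Therefore, on the disc,
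\[
|W_{zn_i}(y)|=\rme^{n_i(|z|-\operatorname{Re}z)}W_{|z|n_i}(y)\le\rme\,W_{|z|n_i}(y).
\]
It follows that $\big|\sum_{i<j}p_i\Lambda_i(z)\big|\le\rme\,\Lambda(|z|)\le2\rme\,g(E)$.

The nonzero eigenvalues of $\sum_{i\le j}p_i\pi_{\eta n_i}$ are those of the Gram matrix $M(\eta)$, where
\[
M(z)_{ik}=\sqrt{p_ip_k}\,\exp\Big(-\frac z2\big(\sqrt{n_i}-\sqrt{n_k}\big)^2\Big),\qquad 0\le i,k\le j.
\]
Write $M(z)=D^{1/2}(\mathrm{Id}+K(z))D^{1/2}$, where $D=\operatorname{diag}(p_0,\dots,p_j)$. For $\operatorname{Re}z>\delta/4$,
\[
\|K(z)\|\le\sum_{i\ne k}\exp\Big(-\frac\delta8\big(\sqrt{n_i}-\sqrt{n_k}\big)^2\Big)\le\frac12.
\]
The numerical range of $M(z)$, and hence its spectrum, thus lies in $\{\xi:\operatorname{Re}\xi>0,\ |\xi|\le3/2\}$. On this set the principal branch of the logarithm satisfies $|\xi\log\xi|\le3$. By the holomorphic functional calculus, $-\Tr[M(z)\log M(z)]$ is a holomorphic extension of $S_j$ that is bounded by $3(j+1)$. Altogether,
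\[
|p_j\psi_j(z)|\le(1+2\rme)g(E)+3(j+1)\le n_j,
\]
which proves (P$_3$).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Tanggara} A.~Tanggara, R.~Nair, S.~Assad, V.~Narasimhachar, S.~Tserkis, J.~Thompson, P.~K. Lam, and M.~Gu, ``Quantum-optimal information encoding using noisy passive linear optics,'' \emph{Quantum}, vol.~8, p.~1218, 2024.

\bibitem{Pirandola} S.~Pirandola, ``Quantum reading of a classical digital memory,'' \emph{Phys. Rev. Lett.}, vol.~106, 090504, 2011.

\bibitem{Holevo} A.~S. Holevo, ``The capacity of the quantum channel with general signal states,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, pp.~269--273, 1998.

\bibitem{SW} B.~Schumacher and M.~D. Westmoreland, ``Sending classical information via noisy quantum channels,'' \emph{Phys. Rev. A}, vol.~56, pp.~131--138, 1997.

\bibitem{Smith} J.~G. Smith, ``The information capacity of amplitude- and variance-constrained scalar Gaussian channels,'' \emph{Inf. Control}, vol.~18, pp.~203--219, 1971.

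\bibitem{Shamai} S.~Shamai (Shitz), ``Capacity of a pulse amplitude modulated direct detection photon channel,'' \emph{IEE Proc. I}, vol.~137, pp.~424--430, 1990.

\bibitem{SBD} S.~Shamai (Shitz) and I.~Bar-David, ``The capacity of average and peak-power-limited quadrature Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, pp.~1060--1071, 1995.

\bibitem{GGLMSY} V.~Giovannetti, S.~Guha, S.~Lloyd, L.~Maccone, J.~H. Shapiro, and H.~P. Yuen, ``Classical capacity of the lossy bosonic channel: The exact solution,'' \emph{Phys. Rev. Lett.}, vol.~92, 027902, 2004.

\bibitem{DYPS} A.~Dytso, S.~Yagli, H.~V. Poor, and S.~Shamai (Shitz), ``The capacity achieving distribution for the amplitude constrained additive Gaussian channel: An upper bound on the number of mass points,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, pp.~2006--2022, 2020.

\bibitem{WBD} H.~Wang, L.~Barletta, and A.~Dytso, ``An improved lower bound on cardinality of support of the amplitude-constrained AWGN channel,'' arXiv preprint, Dec. 2025.

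\bibitem{FBD} I~M.~T.~H. Firdaus, L.~Barletta, and A.~Dytso, ``An $A^{4/3}$ lower bound on the support cardinality of the amplitude-constrained AWGN channel,'' arXiv:2612.01667, 2026.

\bibitem{Li} L.~Li, ``Support asymptotics of the capacity-achieving input distribution for the amplitude-constrained Gaussian channel via heat flow,'' arXiv:2612.10235, 2026.

\bibitem{Wehrl} A.~Wehrl, ``General properties of entropy,'' \emph{Rev. Mod. Phys.}, vol.~50, pp.~221--260, 1978.

\bibitem{BE} P.~Borwein and T.~Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.

\bibitem{Winter} A.~Winter, ``Tight uniform continuity bounds for quantum entropies: Conditional entropy, relative entropy distance and energy constraints,'' \emph{Commun. Math. Phys.}, vol.~347, pp.~291--313, 2016.

\bibitem{GP} R.~Garc\'ia-Patr\'on, C.~Navarrete-Benlloch, S.~Lloyd, J.~H. Shapiro, and N.~J. Cerf, ``Majorization theory approach to the Gaussian channel minimum entropy conjecture,'' \emph{Phys. Rev. Lett.}, vol.~108, 110505, 2012.

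\bibitem{Weedbrook} C.~Weedbrook, S.~Pirandola, R.~Garc\'ia-Patr\'on, N.~J. Cerf, T.~C. Ralph, J.~H. Shapiro, and S.~Lloyd, ``Gaussian quantum information,'' \emph{Rev. Mod. Phys.}, vol.~84, pp.~621--669, 2012.

\bibitem{DMM} V.~V. Dodonov, O.~V. Man'ko, and V.~I. Man'ko, ``Photon distribution for one-mode mixed light with a generic Gaussian Wigner function,'' \emph{Phys. Rev. A}, vol.~49, pp.~2993--3001, 1994.

\end{thebibliography}

\end{document}
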